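\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\cd}{\operatorname{cdim}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathfrak{X}}
\newcommand{\RatM}{\dashrightarrow}
\renewcommand{\phi}{\varphi}

\title
[Canonical dimension and unirulings]
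{Canonical dimension and unirulings of\\
projective homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $X$ be a projective homogeneous variety under a semisimple group over an
arbitrary field, and let $p$ be a prime.
We prove that there is a dominant rational map $Y\times\PP^c\RatM X$ of finite degree
prime to $p$ if and only if $c\leq\dim X-\cd_pX$, where $\cd_pX$ is the canonical
$p$-dimension of $X$.
For the varieties of ideals in a central simple algebra, we find the least $p$-adic
valuation of the degree of such a map, for every $c$ and every $p$ different from the
characteristic.

For smooth quadrics, we prove the odd degree forms of Totaro's ruledness conjecture and of the
quadratic Zariski problem: if $X$ and $X'$ are stably birational anisotropic quadrics and
$\dim X=\dim X'+c$, then every sufficiently large odd integer is the degree of a dominant
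rational map $X'\times\PP^c\RatM X$.
Whether the degree $1$ always occurs remains open.
\end{abstract}

\maketitle

\section
{Introduction}
\label{Introduction}

An integral variety $X$ of dimension $d$ over a field $F$ is {\em ruled} if it is birational to
$Y\times\PP^1$ for some $F$-variety $Y$.
More generally, by a {\em $c$-uniruling} of $X$ we mean a dominant rational map
$Y\times\PP^c\RatM X$ with $Y$ integral of dimension $d-c$.

A projective homogeneous variety with a rational point is rational, so it has
$c$-unirulings of degree $1$ for all $c\leq d$.
Without a rational point there is an obstruction.
A uniruling of degree prime to $p$ compresses $X$, up to an extension of degree prime to $p$,
to the smaller variety $Y$.
Hence it cannot exist if $X$ is $p$-incompressible.
Two basic families of $p$-incompressible varieties are the anisotropic quadrics with first Witt index $1$
(for $p=2$, see \cite{KM03}) and the generalized Severi-Brauer varieties $X(p^m;D)$ of a division
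algebra $D$ of degree $p^n$ (Karpenko, \cite{upper}).

For quadrics this obstruction was pointed out by Totaro.
He showed that an anisotropic quadric with first Witt index $1$ has no uniruling of odd degree,
\cite[Corollary 3.3]{T08}, and he conjectured that all other anisotropic quadrics are ruled,
\cite[Conjecture 3.1]{T07}.
In characteristic $\ne2$, he proved the conjecture for the forms of dimension at most $10$, of dimension $14$,
and of odd dimension at most $17$, see \cite{T07} and \cite{T09}.
A companion question is the {\em quadratic Zariski problem} \cite{Ohm}: are stably birational
quadrics of the same dimension birational?

Our main result (Theorem \ref{main}) says that, at each prime and for every projective homogeneous
variety $X$, compressibility is the only obstruction:
$$
X\text{ has a $c$-uniruling of degree prime to $p$}
\quad\Longleftrightarrow\quad
c\leq\dim X-\cd_pX.
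$$
The field is arbitrary, and the group may be of inner or outer type.
Since $\cd_pX$ is the dimension of the upper motive of $X$ (see \cite[\S5]{ICM}), this
describes that dimension in terms of families of rational subvarieties of $X$.

For the varieties of ideals in a central simple algebra we go beyond the degrees prime to $p$.
Assuming that $p$ is not the characteristic, we determine for every $j$ the values of $c$ for which
there is a $c$-uniruling of degree not divisible by $p^{j+1}$ (Theorem \ref{typeA}).
For $X=X(p^m;D)$ and $0\leq j\leq n-m$, the condition is
$$
c\leq p^m(p^n-p^{n-j}).
$$

For quadrics we can prescribe the base of the uniruling, and we find the set of all degrees up to
finitely many elements (Theorem \ref{quadrics}).
Let $X$ and $X'$ be stably birational anisotropic smooth quadrics with $\dim X=\dim X'+c$.
Then $X$ and $X'\times\PP^c$ dominate each other in odd degree.
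The degrees of the dominant maps $X'\times\PP^c\RatM X$ form a cofinite subset of the odd positive integers if
the first Witt index of $X$ is $1$, and a cofinite subset of all positive integers otherwise.
In particular, the converse of \cite[Corollary 3.3]{T08} holds for smooth quadrics.

These results fall short of the birational statements which motivate them.
Totaro's conjecture and the Zariski problem ask for the degree $1$, and we do not obtain it.
For general projective homogeneous varieties, the degree $1$ cannot be expected even when every prime is
avoided by some uniruling (Example \ref{six}).
Nor do we give a new proof of the incompressibility theorems of \cite{KM03} and \cite{upper}:
they are used in \S\ref{Quadrics} and \S\ref{Varieties of ideals}, respectively.

The proof of the main result combines two known tools.
The first is the observation, central to the work of Karpenko and Merkurjev on canonical dimension
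(\cite{KM03}, \cite{KM06}), that a component of a correspondence lying over a variety of too small a
dimension has degree divisible by $p$.
The second is the Bia\l ynicki-Birula decomposition of an isotropic homogeneous variety, in the form used
by Brosnan \cite{Brosnan}; the same decomposition underlies the theory of upper motives in \cite{upper}.
We use it to replace the generic fiber of a compression by an affine cell.

\section
{Preliminaries}

A {\em variety} is a separated scheme of finite type over a field.
The {\em degree} of a rational map $Z\RatM X$ of integral varieties of the same dimension is
$[F(Z):F(X)]$ if the map is dominant, and $0$ otherwise.
We fix a prime $p$ and write $v_p$ for the $p$-adic valuation.
A field extension is {\em $p$-coprime} if it is finite of degree prime to $p$.
Chow groups have integer coefficients.

\subsection
{Closed points}

For a complete variety $Z$, let $\nu_p(Z)$ be the minimum of $v_p(\deg z)$ over the closed points $z\in Z$.

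\begin{lemma}
\label{points}
Let $Z$ be a complete variety over a field $K$ and let $E/K$ be a field extension.
Then $\nu_p(Z_E)\leq\nu_p(Z)$.
If $E/K$ is purely transcendental and finitely generated, then equality holds, and
$Z(E)\ne\emptyset$ implies $Z(K)\ne\emptyset$.
\end{lemma}

\begin{proof}
The inequality holds because extension of scalars preserves the degree of a $0$-cycle.
For the rest we may assume that $E=K(\PP^1)$.
The closure in $Z\times\PP^1$ of a closed point $z\in Z_E$ is finite and flat over $\PP^1$.
Its fiber over a rational point gives an effective $0$-cycle on $Z$ of degree $\deg z$.
\end{proof}

\begin{lemma}
\label{compositum}
Let $K'/K$ be a finite field extension and let $L/K$ be any field extension.
Then some residue field $L'$ of $L\otimes_KK'$ satisfies $v_p([L':L])\leq v_p([K':K])$.
\end{lemma}

\begin{proof}
The integer $[K':K]=\dim_L(L\otimes_KK')$ is a sum of multiples of the degrees of the residue fields.
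\end{proof}

\subsection
{Projective homogeneous varieties}
\label{phv}

Let $G$ be a semisimple affine algebraic group over $F$.
A $G$-variety $X$ is {\em projective homogeneous} if over an algebraic closure of $F$ it is the quotient of
$G$ by a (smooth) parabolic subgroup.
Such an $X$ is smooth, projective, and geometrically integral.
If $K/F$ is a field extension with $X(K)\ne\emptyset$, then $K(X)/K$ is purely transcendental,
\cite[Theorem 21.20]{Borel}.

For a field extension $K/F$, let $\mu(K)$ be the largest codimension of a parabolic subgroup of $G_K$.
The parabolic subgroups of $G$ of a given codimension are parametrized by a projective
$F$-variety, not necessarily connected, \cite[Expos\'e XXVI, \S3]{SGA3}.

\begin{lemma}
\label{cells}
For any field extension $K/F$, the group $\CH_c(X_K)$ is generated by the classes of integral closed
subvarieties $W\subset X_K$ having at least one of the following properties:
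\begin{enumerate}
\item
$K(W)$ is purely transcendental over a finite extension of $K$;
\item
$\mu\big(K(W)\big)>\mu(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\subset G_K$ be a parabolic subgroup of codimension $\mu(K)$.
It is the parabolic subgroup attached to some cocharacter $\lambda:\Gm\to G_K$, and the centralizer $M$
of $\lambda$ is a Levi subgroup of $P$.
We let $\Gm$ act on $X_K$ through $\lambda$.

We use the theorem of Bia\l ynicki-Birula, valid over any field by the work of Hesselink
(see \cite[\S3]{Brosnan}).
It states that the fixed locus is smooth, and that $X_K$ has a filtration by closed subvarieties whose successive differences
are affine fibrations $\pi_T:U_T\to T$ over the connected components $T$ of the fixed locus.
The pull-back along an affine fibration is surjective on Chow groups.
By the localization sequence, $\CH_c(X_K)$ is therefore generated by closures $W$ of varieties
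$\pi_T^{-1}(Z)$ with $Z\subset T$ integral and closed.
The field $E=K(W)$ is purely transcendental over $K(Z)$.
If $\dim T=0$, this gives (1).

Suppose that $\dim T>0$.
The variety $T$ has an $E$-point $x$.
The stabilizer $Q$ of $x$ is a parabolic subgroup of $G_E$ containing the image of $\lambda$.
Hence $Q\cap M_E$ is a parabolic subgroup of $M_E$.
The tangent space of $T_E$ at $x$ is the space of $\Gm$-invariants in
$\operatorname{Lie}G_E/\operatorname{Lie}Q$, that is,
$\operatorname{Lie}M_E/\operatorname{Lie}(Q\cap M_E)$.
It is non-zero, so $Q\cap M_E\ne M_E$.
The product of $Q\cap M_E$ with the unipotent radical of $P_E$ is then a parabolic subgroup of $G_E$
strictly contained in $P_E$.
This gives (2).
\end{proof}

\subsection
{Canonical dimension and unirulings}

Let $X$ be a projective homogeneous $F$-variety of dimension $d$.
Its {\em canonical $p$-dimension} $\cd_pX$ is the least transcendence degree over $F$ of a field $K/F$
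such that $X(K)\ne\emptyset$ and $K$ embeds over $F$ into a $p$-coprime extension of $F(X)$;
see \cite{KM06} or \cite[\S2.5]{upper}.
The variety $X$ is {\em $p$-incompressible} if $\cd_pX=d$.

We call two projective homogeneous varieties {\em equivalent} if each has a point over the function field of the
other.
By \S\ref{phv} and Lemma \ref{points}, this happens exactly when they are stably birational.
Equivalent varieties have the same canonical $p$-dimension.

\begin{dfn}
For $0\leq c\leq d$, we write $u_c(X)$ for the greatest common divisor of the degrees of the
$c$-unirulings $Y\times\PP^c\RatM X$.
\end{dfn}

The base $Y$ is not required to be geometrically integral.
Since $X$ becomes rational over a finite extension of $F$, it has $c$-unirulings for all $c\leq d$.
A $c$-uniruling gives a $c'$-uniruling of the same degree for every $c'\leq c$.

\begin{lemma}
\label{easy}
If $X$ has a $c$-uniruling of degree $\delta$, then there are an extension $L/F(X)$ of degree $\delta$
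and a field $F\subset K\subset L$ with $\trdeg_FK=d-c$ and $X(K)\ne\emptyset$.
\end{lemma}

\begin{proof}
Take $L=F(Y\times\PP^c)$ and $K=F(Y)$, and apply Lemma \ref{points}.
\end{proof}

\section
{Uniruling theorem}

In this section, $X$ is a projective $G$-homogeneous $F$-variety of dimension $d$.

Let $K/F$ be a finitely generated field extension of transcendence degree $d-c$, and let $W\subset X_K$ be an
integral closed subvariety of dimension $c$.
The field $K(W)$ has transcendence degree $d$ over $F$.
We set
$$
\delta(W)=[K(W):F(X)]
$$
if the projection $W\to X$ is dominant, and $\delta(W)=0$ otherwise.

\begin{prop}
\label{functional}
Let $K/F$ be a field which embeds over $F$ into a $p$-coprime extension of $F(X)$.
Assume that $X(K)\ne\emptyset$ and $\trdeg_FK=\cd_pX$, and put $c=d-\cd_pX$.
Then $[W]\mapsto\delta(W)\bmod p$ is a well-defined non-zero homomorphism
$\CH_c(X_K)\to\Z/p\Z$.
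\end{prop}

\begin{proof}
Since $X(K)\ne\emptyset$, there is an integral projective $F$-variety $Y$ with function field $K$ and with a
morphism $Y\to X$.
The restriction to the generic fiber
$$
\CH_d(Y\times X)\to\CH_c(X_K)
$$
is surjective.
Its kernel is generated by the classes of the integral subvarieties $\Delta$ which do not dominate $Y$.
The push-forward $\CH_d(Y\times X)\to\CH_d(X)=\Z$ takes the class of the closure of $W$ to $\delta(W)$.
So it suffices, for the first assertion, to check that the degree of $\Delta\to X$ is divisible by $p$.

If it is not, then $F(\Delta)$ is a $p$-coprime extension of $F(X)$.
It contains the function field of the image of $\Delta$ in $Y$.
This subfield has transcendence degree less than $\cd_pX$, and the morphism $Y\to X$ provides a point
of $X$ over it.
This contradicts the definition of $\cd_pX$.

Now let $L/F(X)$ be a $p$-coprime extension containing $K$.
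Let $\Gamma$ be the closure of the image of the resulting morphism $\Spec L\to Y\times X$.
Then $\Gamma$ dominates both factors, and $F(X)\subset F(\Gamma)\subset L$.
The generic fiber $W$ of $\Gamma\to Y$ has dimension $c$, and $\delta(W)$ divides $[L:F(X)]$.
Hence the homomorphism is non-zero.
\end{proof}

\begin{lemma}
\label{good field}
The field $K$ in Proposition \ref{functional} can be chosen so that $\mu(K)\geq\mu(E)$ for every
$p$-coprime extension $E/F(X)$.
\end{lemma}

\begin{proof}
Start with any $K$ as in Proposition \ref{functional}, contained in a $p$-coprime extension $L/F(X)$.
Let $\mu_0$ be the maximum of $\mu(E)$ over the $p$-coprime extensions $E/F(X)$, and let $\Pi$ be the variety
of parabolic subgroups of $G$ of codimension $\mu_0$.
Since $K(X)$ contains $F(X)$ and is purely transcendental over $K$, Lemma \ref{points} gives
$$
\nu_p(\Pi_K)=\nu_p(\Pi_{K(X)})\leq\nu_p(\Pi_{F(X)})=0.
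$$
Thus $\mu(K')\geq\mu_0$ for some $p$-coprime extension $K'/K$.
By Lemma \ref{compositum}, $K'$ embeds into a $p$-coprime extension of $L$.
We replace $K$ by $K'$.
\end{proof}

\begin{thm}[Uniruling theorem]
\label{main}
Let $X$ be a projective homogeneous variety over a field $F$, let $p$ be a prime, and let $0\leq c\leq\dim X$.
Then $X$ has a $c$-uniruling of degree prime to $p$ if and only if
$c\leq\dim X-\cd_pX$.
\end{thm}

\begin{proof}
The condition is necessary by Lemma \ref{easy}.
For the converse we may assume that $c=d-\cd_pX$.
Choose $K$ as in Lemma \ref{good field}.
By Proposition \ref{functional}, one of the generators $W$ provided by Lemma \ref{cells} has $\delta(W)$
prime to $p$.
In other words, $K(W)$ is a $p$-coprime extension of $F(X)$.
By the choice of $K$, we have $\mu\big(K(W)\big)\leq\mu(K)$.
So $W$ has property (1) of Lemma \ref{cells}:
$$
K(W)=K'(t_1,\dots,t_c)
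$$
for a finite extension $K'/K$ and independent variables $t_i$.
If $Y$ is an integral $F$-variety with function field $K'$, the inclusion $F(X)\subset K(W)$ is a $c$-uniruling
$Y\times\PP^c\RatM X$ of degree $\delta(W)$.
\end{proof}

\begin{cor}
A projective homogeneous variety of positive dimension is $p$-incompressible if and only if
the degree of each of its $1$-unirulings is divisible by $p$.
\qed
\end{cor}

\begin{cor}
\label{gcd}
We have $u_c(X)=1$ if and only if $\cd_pX\leq\dim X-c$ for all primes $p$.
\qed
\end{cor}

\begin{example}
\label{six}
Let $X$ be the product of a non-split conic and a non-split Severi-Brauer surface over a field of
characteristic $0$.
Then $\cd_pX\leq2$ for all $p$, so that $u_1(X)=1$.
But every rational map $X\RatM X$ is dominant by \cite{CKM}.
Therefore $X$ is not ruled, by Lemma \ref{easy}.
\end{example}

\begin{rem}
Theorem \ref{main} does not extend to all Fano varieties.
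Over $\mathbb{C}$ every canonical $p$-dimension is $0$, whereas Koll\'ar \cite{Kollar} has shown that
there are complex Fano hypersurfaces all of whose unirulings have degree divisible by $p$.
\end{rem}

\section
{Varieties of ideals}
\label{Varieties of ideals}

Let $A$ be a central simple $F$-algebra.
Following \cite{upper}, we denote by $X(i;A)$ the variety of right ideals of reduced dimension $i$, and by
$\cX_A$ the class of finite products of varieties of flags of right ideals in $A$.
A variety $X\in\cX_A$ has a point over a field $K/F$ if and only if $\ind A_K$ divides $\ind A_{F(X)}$.
We put
$$
n=v_p(\ind A),\qquad m=v_p(\ind A_{F(X)}).
$$
Karpenko's incompressibility theorem, \cite[Theorem 4.3 and Corollary 4.4]{upper}, states that
\begin{equation}
\label{karpenko}
\cd_pX=p^m(p^n-p^m).
\end{equation}

\begin{thm}[Type $\mathsf{A}$ uniruling theorem]
\label{typeA}
Assume that $\operatorname{char}F\ne p$.
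Let $X\in\cX_A$ be of dimension $d$, let $0\leq c\leq d$, and let $0\leq j\leq n-m$.
The following conditions are equivalent:
\begin{enumerate}
\item
$X$ has a $c$-uniruling of degree not divisible by $p^{j+1}$;
\item
there are a finite extension $L/F(X)$ of degree not divisible by $p^{j+1}$ and a field
$F\subset K\subset L$ with $\trdeg_FK\leq d-c$ and $X(K)\ne\emptyset$;
\item
$d-c\geq p^m(p^{n-j}-p^m)$.
\end{enumerate}
Consequently, $v_p\big(u_c(X)\big)$ is the least $j\geq0$ satisfying {\rm(3)}.
\end{thm}

\begin{proof}
Let $D$ be the division algebra of degree $p^n$ which is Brauer-equivalent to the $p$-primary component of $A$.
The implication (1)$\Rightarrow$(2) is Lemma \ref{easy}.

(2)$\Rightarrow$(3).
Put $Z=X(p^m;D)$.
Since $\ind D_K$ divides $p^m$, the variety $Z$ has a $K$-point.
Let $W\subset Z$ be the closure of its image.
Then $\dim W\leq d-c$, and $\nu_p(W_{F(X)})\leq j$ because $W(L)\ne\emptyset$.

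Let $E_0/F(Z)$ be a $p$-coprime extension which splits the primary components of $A$ at the primes other than $p$.
Then $X(E_0)\ne\emptyset$, and Lemma \ref{points} gives
$$
\nu_p(W_{E_0})=\nu_p(W_{E_0(X)})\leq j.
$$
Choose a closed point of $W_{E_0}$ whose degree has valuation at most $j$, and a finite normal extension
$N/E_0$ containing its residue field.
Let $E\subset N$ be the fixed field of a Sylow $p$-subgroup of $\Aut(N/E_0)$.
The extension $N/E$ is Galois of $p$-power degree, and $E/F(Z)$ is $p$-coprime because $\operatorname{char}F\ne p$.
By Lemma \ref{compositum}, $W$ has a point over a field between $E$ and $N$ of degree at most $p^j$ over $E$.
The conjugates of this point over $E$ are right ideals
$$
I_1,\dots,I_k\subset D_N,\qquad k\leq p^j,
$$
of reduced dimension $p^m$.
Each of them is defined over a subfield of $N$ of transcendence degree at most $\dim W$ over $F$.

The sum $I_1+\dots+I_k$ descends to a right ideal $J\subset D_E$.
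Its reduced dimension $s$ satisfies $p^m\leq s\leq p^{j+m}$.
The residue field of the point of $X(s;D)$ given by $J$ lies in the compositum of the above $k$ subfields.
So it has transcendence degree at most $p^j\dim W$ over $F$.

Since $\ind D_E$ divides $p^m$, the ideal $J$ contains a right ideal $I$ of reduced dimension $p^m$.
The flag $I\subset J$ is an $E$-point of a flag variety of $D$ whose fibers over $X(s;D)$ have dimension $p^m(s-p^m)$.
Hence it is defined over a subfield $K_1\subset E$ with
$$
\trdeg_FK_1\leq p^j\dim W+p^m(p^{j+m}-p^m).
$$
On the other hand, $Z(K_1)\ne\emptyset$, so that $\trdeg_FK_1\geq\cd_pZ=p^m(p^n-p^m)$ by \eqref{karpenko}.
Comparing the two bounds, we get $\dim W\geq p^m(p^{n-j}-p^m)$, and (3) follows.

(3)$\Rightarrow$(1).
Let $N/F$ now be the Galois closure of a separable maximal subfield of $D$.
Let $\Gamma$ be its Galois group, and let $H\subset\Gamma$ be the subgroup of index $p^n$ fixing that subfield.
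Choose a Sylow $p$-subgroup $S\subset\Gamma$ containing a Sylow $p$-subgroup of $H$.
Then $[S:S\cap H]=p^n$, and there is a group $S\cap H\subset S'\subset S$ with $[S:S']=p^j$.
The field $F'=N^{S'}$ satisfies $v_p([F':F])=j$, and $D_{F'}$ has a splitting field of degree $p^{n-j}$ over $F'$.
Therefore $\ind D_{F'}=p^{n-j}$.
As $n-j\geq m$, formula \eqref{karpenko} gives
$\cd_pX_{F'}=p^m(p^{n-j}-p^m)\leq d-c$.
By Theorem \ref{main}, $X_{F'}$ has a $c$-uniruling of degree prime to $p$.
Its composition with $X_{F'}\to X$ is a $c$-uniruling of $X$ whose degree has valuation $j$.

The last assertion follows because (3) always holds for $j=n-m$.
\end{proof}

\begin{example}
Let $D$ be a division algebra of degree $8$ over a field of characteristic $\ne2$.
The variety $X=X(2;D)$ has dimension $12$.
We have $u_c(X)=2$ for $1\leq c\leq8$ and $u_c(X)=4$ for $9\leq c\leq12$.
\end{example}

\section
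{Quadrics}
\label{Quadrics}

By a {\em quadric} we mean a smooth projective quadric of positive dimension; the characteristic is arbitrary.
Let $X$ be an anisotropic quadric of dimension $d$, given by a form $q$.
Then the field $F$ is infinite.
The {\em first Witt index} $i_1(X)$ is the Witt index of $q_{F(X)}$.
By the theorem of Karpenko and Merkurjev (\cite{KM03}; see \cite[\S90]{EKM} for arbitrary characteristic),
\begin{equation}
\label{cd quadric}
\cd_2X=d-i_1(X)+1.
\end{equation}
This number is positive, because $2i_1(X)\leq d+2$.
A smooth linear section $Y\subset X$ of dimension $\cd_2X$ is isotropic over $F(X)$, and hence is equivalent to $X$.

We recall two facts about a quadric of Witt index $i\geq1$ (see \cite[\S68 and \S70]{EKM}).
Its group $\CH_{i-1}$ is generated by classes of linear subspaces, and its group $\CH_0$ is generated by the class of
any rational point.

\begin{prop}
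\label{two ways}
Let $X$ be an anisotropic quadric and let $Y$ be an equivalent quadric of dimension $\cd_2X$.
Put $c=i_1(X)-1$.
Then there are rational maps
$$
Y\times\PP^c\RatM X\quad\text{and}\quad X\RatM Y\times\PP^c
$$
of odd degree.
If $c=0$, then every rational map $Y\RatM X$ has odd degree.
\end{prop}

\begin{proof}
The field $K=F(Y)$ satisfies the assumptions of Proposition \ref{functional} with $p=2$.
Indeed, $X(K)\ne\emptyset$, and there is a rational map $r:X\RatM Y$.
Since $Y$ is smooth and $X$ is complete, $X$ has a point over the residue field of every point of $Y$.
By the definition of $\cd_2X$, the map $r$ must then be dominant, and so $K$ embeds into $F(X)$.

The form $q_K$ has Witt index $c+1$, because $F(X\times Y)$ is purely transcendental over both $K$ and $F(X)$.
Thus $\CH_c(X_K)$ is generated by linear subspaces, and one of them, say $W\simeq\PP^c_K$, has odd $\delta(W)$.
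This is the first map.
If $c=0$, then $W$ can be any $K$-point of $X$, which proves the last assertion.
(That assertion is also contained in \cite{KM03}.)

Let $U\subset X$ be the domain of $r$.
Restricting the first map to $Y\times\{t\}$ for a general $t\in\PP^c(F)$, we get a rational map $s:Y\RatM U$.
We have $\cd_2Y=\dim Y$, so the last assertion applies to the pair $(Y,Y)$.
It shows that $r\circ s$ has odd degree.
Consequently, the generic fiber of $r:U\to Y$, which is a regular integral $K$-variety of dimension $c$,
has a closed point $x$ of odd degree.
If $c=0$, this means that $r$ has odd degree.

If $c>0$, let $V$ be a projective compactification of the generic fiber, with an ample divisor $H$.
Let $E$ be the exceptional divisor on the blow-up of $V$ at $x$.
For a large even integer $N$, the divisor $NH-E$ is very ample, and
$$
(NH-E)^c=N^cH^c-\deg x
$$
is odd.
A finite linear projection of the blow-up onto $\PP^c_K$ therefore has odd degree.
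This gives the second map.
\end{proof}

To pass from one degree to many, we compose a given map with a variable reflection.

\begin{prop}
\label{all degrees}
Let $X$ be a quadric of dimension $d$ over an infinite field $F$.
Let $Z$ be a geometrically integral $F$-variety of dimension $d$ whose closed points of degree $2$ are dense,
and let $\phi:Z\RatM X$ be a rational map of degree $\delta\geq0$.
Then every sufficiently large integer congruent to $\delta$ modulo $2$ is the degree of a rational map $Z\RatM X$.
\end{prop}

\begin{proof}
We may assume that $Z$ is projective and that $\phi$ is a morphism.
Let $X$ be given in $P=\PP^{d+1}$ by a form $q$ with polar form $b$.
A point $v\in P\setminus X$ defines an automorphism of $X$,
$$
\tau_v(x)=x-\frac{b(x,v)}{q(v)}\,v,
$$
whose square is the identity.
If $x,x'$ are points of $X$ with $b(x,x')\ne0$, then the scheme of those $v$ for which $\tau_v(x)=x'$
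is the line through $x$ and $x'$ with these two points removed.

Put $K=F(X)$ and let $\xi\in X(K)$ be the generic point.
Let $Z^0\subset Z_K$ be the dense open set of smooth points $z$ with $b(\phi(z),\xi)\ne0$.
The lines through $\phi(z)$ and $\xi$ form a $\PP^1$-bundle over $Z^0$.
Let $S\subset Z_K\times P_K$ be its closure.
This is an integral variety of dimension $d+1$, and
$$
S^0=\big\{(z,v)\;:\;z\in Z^0,\ v\notin X,\ \tau_v(\phi(z))=\xi\big\}
$$
is a smooth dense open subvariety of $S$.
The projection $S\to P_K$ has degree $\delta$.
Indeed, if $v$ is the generic point of $P_K$, then $\tau_v(\xi)$ lies over the generic point of $X_K$,
and the fiber over $v$ is the fiber of $\phi$ over $\tau_v(\xi)$.

Let $H$ be a very ample divisor on $Z$, and let $h$ be the hyperplane class on $P$.
The polynomial
$$
\Phi(N)=\sum_{k=0}^{d}N^k\deg\big(H^kh^{d+1-k}\cdot[S]\big)\in\Z[N]
$$
has degree $d$, leading coefficient $H^d>0$, and constant term $\delta$.

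By the Hilbert-Waring theorem \cite{Hilbert}, there is an integer $g$ such that every non-negative integer is a sum of
$g$ non-negative $d$th powers.
Choose distinct smooth closed points $z_1,\dots,z_g\in Z$ of degree $2$.
We have $(z_i)_K\subset Z^0$, because $\xi$ lies on no hyperplane defined over an algebraic extension of $F$.
Let $Z'$ be the blow-up of $Z$ at these points, with exceptional divisors $E_i$, and let
$S'\subset Z'_K\times P_K$ be the strict transform of $S$.
Fix $C$ such that all the divisors $CH-E_i$ are globally generated.

We claim the following.
{\em If $N,m_1,\dots,m_g$ are non-negative integers with $N\geq C\sum m_i$, and if the integer
\begin{equation}
\label{degree}
\Phi(N)-2\,(m_1^d+\dots+m_g^d)
\end{equation}
is positive, then it is the degree of a rational map $Z\RatM X$.}

The divisor $B=NH-\sum m_iE_i$ is globally generated.
Since $F$ is infinite, there is a morphism $u:Z'\to P$ with $u^*\cO(1)\simeq\cO(B)$.
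Let $R\subset S'$ be the scheme of the pairs $(z,v)$ with $u(z)=v$.
It is the inverse image of the diagonal of $P\times P$, which has codimension $d+1$.
The group $\PGL_{d+2}$ acts transitively on $P$, and its $F$-points are dense in $\PGL_{d+2,K}$.
After composing $u$ with a general element of $\PGL_{d+2}(F)$, we may therefore assume, by a dimension count, that
$R$ is finite and contained in the part of $S^0$ lying away from the points $z_i$.
This part is smooth, so that (see \cite[Proposition 7.1]{Fulton})
$$
\deg R=\sum_{k=0}^{d+1}\deg\big(B^kh^{d+1-k}\cdot[S']\big).
$$
The inverse image of $E_i$ in $S'$ is the product of $\PP^{d-1}$ and a line in $P$, over the quadratic extension $K(z_i)/K$.
Hence, for $k\geq1$, the degree of $(-E_i)^kh^{d+1-k}\cdot[S']$ is $-2$ if $k=d$, and $0$ otherwise.
All the products involving $H\cdot E_i$, or $E_i\cdot E_{i'}$ with $i\ne i'$, vanish.
It follows that $\deg R$ equals \eqref{degree}.
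In particular, $R$ is non-empty, and the image of $u$ is not contained in $X$.

Define $f:Z\RatM X$ by $f(z)=\tau_{u(z)}(\phi(z))$.
By construction, $R$ is a non-empty open subscheme of the fiber of $f$ over $\xi$.
So $f$ is dominant, and this fiber is $\Spec F(Z)$.
Therefore $R$ is the whole fiber and $\deg f=\deg R$.
The claim is proved.

Now let $M\equiv\delta\pmod2$ be large, and let $N$ be the least non-negative even integer with $\Phi(N)\geq M$.
Then $(\Phi(N)-M)/2$ is a non-negative integer of size $O(N^{d-1})$.
Write it as $m_1^d+\dots+m_g^d$.
We have $m_i=O(N^{1-1/d})$, so that $N\geq C\sum m_i$ once $M$ is large enough.
By the claim, $M$ is the degree of a rational map $Z\RatM X$.
\end{proof}

\begin{thm}[Degree theorem for quadrics]
\label{quadrics}
Let $X$ and $X'$ be stably birational anisotropic quadrics with $c=\dim X-\dim X'\geq0$.
\begin{enumerate}
\item
There are rational maps $X'\times\PP^c\RatM X$ and $X\RatM X'\times\PP^c$ of odd degree.
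\item
If $i_1(X)=1$, then $c=0$, every rational map $X'\RatM X$ has odd degree, and all but finitely many odd
positive integers occur as degrees.
\item
If $i_1(X)>1$, then all but finitely many positive integers occur as degrees of rational maps
$X'\times\PP^c\RatM X$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Y\subset X$ be a smooth linear section of dimension $e=\cd_2X=\cd_2X'$.
It is equivalent to both $X$ and $X'$.
By Proposition \ref{two ways}, each of the varieties $X$ and $X'\times\PP^c$ admits rational maps of odd
degree to and from $Y\times\PP^{\dim X-e}$.
Composing these maps, we get (1).

A general line meets the anisotropic quadric $X'$ in a closed point of degree $2$.
So such points are dense in $X'\times\PP^c$.
By (1) and Proposition \ref{all degrees}, every large odd integer is the degree of a map $X'\times\PP^c\RatM X$.

If $i_1(X)=1$, then $\dim X=e\leq\dim X'$, so that $c=0$.
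All the degrees are odd by the last assertion of Proposition \ref{two ways}.
This proves (2).

If $i_1(X)>1$, then $Y\ne X$, and a composition $X'\times\PP^c\RatM Y\subset X$ has degree $0$.
By Proposition \ref{all degrees}, every large even integer occurs as well.
This proves (3).
\end{proof}

Taking for $X'$ a linear section of $X$, and using \eqref{cd quadric} and Lemma \ref{easy} for the converse,
we obtain the odd degree form of Totaro's conjecture:

\begin{cor}
An anisotropic quadric $X$ has a $c$-uniruling of odd degree if and only if $c<i_1(X)$.
In that case, for any smooth linear section $X'\subset X$ of codimension $c$, there are dominant rational maps
$X'\times\PP^c\RatM X$ of every sufficiently large odd degree.
\qed
\end{cor}

\end{document}
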